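\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Entropy, Morse--Smale attractors and periodic meridians in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B40, 37C70, 57K30; Secondary 37D15}
\keywords{Attractor, topological entropy, Morse--Smale diffeomorphism, incompressible surface}

\begin{abstract}
We determine, up to homeomorphism of their complements, which connected nonseparating attractors in $\mathbb{R}^3$ can carry $\mathcal{C}^\infty$ dynamics with zero entropy: they are exactly the Morse--Smale attractors. All the others are chaotic for purely topological reasons. Any $\mathcal{C}^\infty$ diffeomorphism that realizes one of them has entropy bounded below by a positive constant which depends only on the genus of its neighbourhoods. An alternative of this kind was previously known for toroidal sets. We also give a topological condition under which an attractor with small entropy must be an attractor for a flow.
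\end{abstract}

\maketitle

\section{Introduction}

This paper is about discrete dynamical systems in $\mathbb{R}^3$ and their attractors, by which we mean compact invariant sets that are Lyapunov stable and attract a neighbourhood of themselves. The word smooth always stands for $\mathcal{C}^\infty$.

The realization problem asks which compacta are attractors. For flows in $\mathbb{R}^3$ the answer is known (\cite{GS}, \cite{SG1}): $K$ must have a neighbourhood $P$ such that $P\setminus K$ is a product. Homeomorphisms have many more attractors, the dyadic solenoid and the Whitehead continuum being the standard examples. Barge and S\'anchez-Gabites studied this difference for toroidal sets, which are the noncellular compacta with a neighbourhood basis of solid tori (\cite{BS1}). In \cite{BS} they showed that it disappears for knotted toroidal sets and, more generally, for attractors that have a neighbourhood in their basin whose boundary is incompressible from the outside.

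The two standard examples are chaotic, whereas an attractor for a flow can always be given stationary dynamics. This leads to a second realization problem: which attractors admit dynamics with zero entropy, and for which does the topology alone force chaos? Montealegre Mac\'ias and S\'anchez-Gabites \cite{MS} answered this for toroidal sets and smooth dynamics. Either the entropy is at least $\log 2$, or the attractor can be continued to a smooth knot. For general attractors the known bounds are cohomological. Averna, Barge and S\'anchez-Gabites \cite{ABS} proved that the entropy is positive when $\check H^1(K;\mathbb{Z})$ is not finitely generated. That test does not see the embedding of $K$, and it gives no information even about the Whitehead continuum.

We solve this problem for smooth dynamics and all connected nonseparating attractors. Let $r(K)$ be the least genus of a surface that encloses $K$ in its basin. Theorem \ref{thm:main} provides a constant $\varepsilon>0$, depending only on $r(K)$, with the following property. If the entropy on $K$ is less than $\varepsilon$, then a power of the dynamics can be changed on a compact part of the basin so that the attractor becomes Morse--Smale. Such a change does not affect the complement of the attractor. Hence either $K$ has the complement of a Morse--Smale attractor, or every smooth diffeomorphism having $K$ as an attractor has entropy at least $\varepsilon$ on it (Theorem \ref{thm:charact}). The first class is strictly larger than that of attractors for flows (Example \ref{ex:glasses}). The result is an analogue for attractors of the alternative between multitwists and pseudo-Anosov pieces in Nielsen--Thurston theory.

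The proof starts from a trapping region $N$ of least genus. If $\partial N$ is incompressible in $N$, the Kneser--Haken argument of \cite{BS} shows that $K$ is an attractor for a flow. Otherwise we follow a compressing disk inwards through the iterates of $\partial N$. If it keeps branching, curves are stretched exponentially and Yomdin's theorem gives entropy, as in \cite{MS}. If it does not, it contains long annuli, and these lead to an invariant annulus or an invariant product region. In a product region, curve graphs show that there is either exponential stretching or a periodic disk. A periodic disk can be turned into the stable manifold of a saddle. Cutting along it lowers the genus, and we proceed by induction.

Several of the tools come from other contexts. The analysis of long annuli by nested characteristic subsurfaces goes back to Cooper and Long \cite{CL} and was developed in \cite{BCSZ}. Logarithmic bounds obtained by surgery of curves appear in \cite{He}, and subsurfaces crossed by every meridian are the holes of Masur and Schleimer \cite{MSc}. Growth rates measured with disks were studied for automorphisms of handlebodies by Oertel \cite{Oe} and Carvalho \cite{Ca}.

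Section \ref{sec:background} collects the results that we quote. Section \ref{sec:small} states the main theorems and converts the entropy hypothesis into a topological one. Periodic disks are found in Section \ref{sec:meridians}. Section \ref{sec:models} completes the proofs and draws some consequences.

\section{Background}\label{sec:background}

Maps and submanifolds are smooth unless stated otherwise, and disks are embedded.

\subsection{Attractors} Let $K$ be an attractor for a diffeomorphism $f$ of $\mathbb{R}^3$, with basin $\A$. \emph{From now on attractors are assumed to be connected and not to separate $\mathbb{R}^3$}, as in \cite[\S5]{BS}. It is shown there that every closed connected surface in $\A$ bounds a compact region contained in $\A$. Thus $\A$ is irreducible and $\pi_1(\A)$ is torsion free.

The manifold $V:=\A\setminus K$ is connected and has two ends. A closed connected surface in $V$ is nonzero in $H_2(V)$ exactly when the region it bounds contains $K$, and then we say that it \emph{encloses} $K$. Let $r(K)$ be the least genus of such a surface. Since $f$ moves these surfaces arbitrarily close to $K$, this is the invariant defined for all compacta in \cite{SG2}. It depends only on the homeomorphism type of $\mathbb{S}^3\setminus K$. It vanishes exactly when $K$ is cellular; otherwise $V$ is irreducible.

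The orbit space $\hat V:=V/f$ is a closed $3$--manifold. The covering $V\to\hat V$ corresponds to an epimorphism $u:\pi_1(\hat V)\to\mathbb{Z}$. We call a loop in $V$ \emph{meridional} if it is nullhomotopic in $\A$ but not in $V$. This property is preserved by $f$ and by taking roots and nonzero powers.

\subsection{Entropy and Morse--Smale attractors}\label{subsec:entropy} We write $h(f|_K)$ for the topological entropy. It equals the entropy on any compact trapping neighbourhood of $K$ in $\A$. Hence Yomdin's theorem (\cite{Yo}, \cite{Gr}; see also \cite[Appendix B]{MS}) gives, for every closed curve $\gamma\subseteq\A$,
\begin{equation}\label{eq:yomdin}
\limsup_{n\to\infty}\frac1n\log\operatorname{length}(f^n\gamma)\le h(f|_K).
\end{equation}

We say that $K$ is a \emph{Morse--Smale attractor} if the chain recurrent set of $f|_K$ consists of finitely many hyperbolic periodic points whose stable and unstable manifolds are transverse. Such an attractor has zero entropy. The first condition persists under small perturbations, and transversality can then be achieved by a perturbation with compact support in $\A$ (Kupka--Smale). So we shall only check the first condition.

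A \emph{modification} of $f$ is a diffeomorphism $f'$ that agrees with $f$ outside a compact subset of $\A$. Equivalently, $f'=\chi\circ f$, where $\chi$ is supported in the interior of a compact neighbourhood $N\subseteq\A$ of $K$ with $f(N)\subseteq\inte N$. Then $K':=\bigcap_{n\ge0}f'^n(N)$ is an attractor for $f'$ with basin $\A$. The diffeomorphisms
\begin{equation}\label{eq:chi}
\chi_n:=f'^n\circ f^{-n}
\end{equation}
are the identity outside $N$. On each compact subset of $\mathbb{S}^3\setminus K$ they are eventually independent of $n$, and their limit is a homeomorphism $\mathbb{S}^3\setminus K\to\mathbb{S}^3\setminus K'$. Notice also that $f'^k$ is a modification of $f^k$.

\subsection{Some $3$--manifold topology} Besides Dehn's lemma and the loop theorem we use the following results. In all of them $M$ is compact, orientable and irreducible.

\smallskip
(T1) (Kneser--Haken, \cite[III.20]{Ja}.) In any sufficiently large family of disjoint closed connected incompressible surfaces in $M$, two members cobound a complementary region that is a product.

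(T2) (\cite[Corollary 6.18]{Ga}.) If a class in $H_2(M)$ is represented by a map of a closed surface of genus $r\ge1$, then it is represented by an embedded surface whose nonspherical components have total Euler characteristic at least $2-2r$.

(T3) (\cite{JS}, \cite{Jo}.) Let $M$ be Haken with incompressible, possibly empty, boundary. Its characteristic submanifold $\Xi$ has incompressible frontier. Each component is an $I$--bundle meeting $\partial M$ in its horizontal boundary, or a Seifert manifold meeting $\partial M$ in fibred annuli and tori. A $\pi_1$--injective singular annulus with ends in $\partial M$ is called essential if it is not homotopic rel boundary into $\partial M$. Every such annulus is homotopic into $\Xi$ as a map of pairs. If $M$ is closed, every $\mathbb{Z}^2\subseteq\pi_1(M)$ is conjugate into the group of a Seifert component.

(T4) (\cite{Sh}.) If $\alpha\in\pi_1(M)$ has infinite order and $\alpha^x$ is conjugate to $\alpha^y$, then $|x|=|y|$.

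(T5) (\cite[Corollary 27.6]{Jo}.) If $\partial M$ is incompressible of genus at least $2$, the Dehn twists about essential annuli and tori generate a subgroup of finite index in the mapping class group of $M$.

(T6) (\cite[Theorem 2]{Mc}.) Suppose that a diffeomorphism of $M$ restricts on $\partial M$ to a multitwist, that is, a product of powers of Dehn twists about disjoint curves. Then this restriction is isotopic to that of a product of powers of twists about disjoint disks and annuli in $M$.

(T7) (\cite{Sc}.) The geometric index of a solid torus inside another one is the least number of points in which a meridian disk of the outer torus meets the core of the inner one. It is multiplicative for nested tori.

\subsection{Curves and subsurfaces} Let $\Sigma$ be a closed orientable surface of genus $r\ge2$. Subsurfaces are compact, $\pi_1$--injective and without disk components, and they may be disconnected. A subsurface \emph{carries} the essential loops that are homotopic into it.

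\smallskip
(C1) Given subsurfaces $A$ and $B$, the loops in $A$ that are carried by $B$ are those carried by a subsurface of $A$ (their essential intersection; see \cite{JS}, \cite{BCSZ}). A sequence of subsurfaces that carry strictly decreasing sets of loops has length bounded in terms of $r$.

(C2) (\cite{Iv}, \cite{FM}.) There is $q=q(r)$ such that the $q$th power of any mapping class of a subsurface is \emph{pure}. This means that it preserves each component, each curve of its canonical reduction system and each complementary piece, and is the identity or pseudo-Anosov on each piece. About a reduction curve adjacent only to identity pieces it is a nonzero power of a Dehn twist. The dilatations of the pseudo-Anosov pieces are at least some $\lambda_r>1$ (\cite{Pe}).

(C3) (\cite[Proposition 4.6]{MM1}, \cite[\S2]{MM2}.) Let $\psi$ be pure and let $Y$ be a pseudo-Anosov piece or one of the twisting annuli just mentioned. For simple closed curves $a,b$ that cut $Y$ essentially, let $d_Y(a,b)$ be the diameter of their projections to the curve graph of $Y$. Then $d_Y$ satisfies the triangle inequality, $d_Y(a,b)\le3$ if $a$ and $b$ are disjoint, and $d_Y(a,\psi^na)\ge c_rn-O(1)$ with $c_r>0$ depending only on $r$.

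\section{Attractors with small entropy}\label{sec:small}

Our main result says that the entropy of an attractor, when small enough, can be removed altogether.

\begin{theorem}\label{thm:main}
For every $r\ge0$ there exists $\varepsilon_r>0$ with the following property. Let $K$ be a connected nonseparating attractor for a smooth diffeomorphism $f$ of $\mathbb{R}^3$, with $r(K)\le r$. If $h(f|_K)<\varepsilon_r$, then some power of $f$ can be changed on a compact subset of $\A$ so that $\A$ becomes the basin of a Morse--Smale attractor.
\end{theorem}

It has the following purely topological reading.

\begin{theorem}\label{thm:charact}
Let $K\subseteq\mathbb{R}^3$ be a nonseparating continuum with $r=r(K)<\infty$. The following are equivalent:
\begin{enumerate}
\item $\mathbb{S}^3\setminus K$ is homeomorphic to the complement of a Morse--Smale attractor.
\item $\mathbb{S}^3\setminus K$ is homeomorphic to the complement of a smooth attractor with zero entropy.
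\item $\mathbb{S}^3\setminus K$ is homeomorphic to the complement of a smooth attractor with entropy less than $\varepsilon_r$.
\end{enumerate}
In particular, if (1) fails then $h(f|_K)\ge\varepsilon_r$ for every smooth diffeomorphism $f$ that has $K$ as an attractor.
\end{theorem}

One cannot replace Morse--Smale attractors by attractors for flows in these statements. The next example is in the spirit of the wild separatrices of Pixton \cite{Pi}.

\begin{example}\label{ex:glasses}
Consider a planar graph formed by two circles joined by a bridge. Realize it as the attractor of a gradient flow with a sink at each end of the bridge and a saddle on each edge. Let $N$ be a trapping handlebody and $f_0$ the time--$t$ map, with $t$ large. Choose a thin spherical shell that surrounds one of the circles and crosses the bridge once, away from the fixed points. By the light bulb trick, there is a diffeomorphism $\kappa$ supported in the shell that ties a small trefoil in the thin tube along which $f_0(N)$ crosses it. The potential still decreases along the orbits of $f:=\kappa\circ f_0$ in $N$, so we obtain a Morse--Smale attractor $K$.

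The region $N\setminus\inte f(N)$ is a product with a trefoil exterior attached along an annulus whose core is a meridian of the bridge. Hence $\pi_1(N\setminus K)$ is a strictly increasing union of amalgamated products and is not finitely generated. So $K$ is not an attractor for a flow.
\end{example}

The proof of Theorem \ref{thm:main} is by induction on $r$. Entropy is not preserved by modifications, so we need a more robust hypothesis. Given $\eta>0$, we say that $K$ is \emph{$\eta$--slow} for $f$ if the following two conditions hold.

\smallskip
(S1) Let $D\subseteq\A$ be a disk with $\partial D\subseteq V$, and let $\Gamma$ be a finite union of simple closed curves in $\A$. Then for large $n$ there are disks $D_n\subseteq\A$, equal to $D$ near $\partial D$, that meet $f^n(\Gamma)$ transversely in $O(e^{\eta n})$ points.

(S2) For every loop $\gamma$ in $\A$ there are loops $\gamma_n$ of length $O(e^{\eta n})$, all contained in one compact subset of $\A$, such that $\gamma_n$ is freely homotopic to $f^n(\gamma)$ in $\A$.

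\smallskip
If $K$ is $\eta$--slow for $f$, then it is $k\eta$--slow for $f^k$.

\begin{lemma}\label{lem:slow}
$K$ is $\eta$--slow for every $\eta>h(f|_K)$.
\end{lemma}

\begin{proof}
Condition (S2) follows from \eqref{eq:yomdin}. For (S1), take a family of disks $D^t$, $t\in[0,1]$, which equal $D$ near $\partial D$ and are parallel copies of $D$ outside a compact neighbourhood $C\subseteq V$ of $\partial D$. For large $n$ the set $f^n(\Gamma)$ misses $C$, so $\int_0^1|D^t\cap f^n(\Gamma)|\,dt$ is at most a constant times its length. Now use \eqref{eq:yomdin} and Sard's theorem.
\end{proof}

A \emph{trapping surface} is a surface $\Sigma\subseteq V$ that encloses $K$ and is disjoint from $f(\Sigma)$. The region $N$ that it bounds satisfies $f(N)\subseteq\inte N$, and $\Sigma$ projects to an embedded surface $\hat\Sigma\subseteq\hat V$. We write
\[
N_j:=f^j(N),\qquad \Sigma_j:=f^j(\Sigma),\qquad W:=N\setminus\inte N_1,
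\]
and call the sets $f^j(W)$ \emph{layers}. A trapping surface is \emph{minimal} if its genus is $r(K)$.

\begin{lemma}\label{lem:minimal}
Suppose that $f$ preserves orientation and $r(K)\ge1$. Then minimal trapping surfaces exist, and they are incompressible in $V$. Given a union $T$ of disjoint incompressible tori in $\hat V$, one can choose $\Sigma$ so that on each torus the curves of $\hat\Sigma\cap T$ are essential and equally oriented.
\end{lemma}

\begin{proof}
An embedded oriented surface dual to $u$ is a level of a map $\hat V\to\mathbb{S}^1$. It therefore lifts to a surface that separates the ends of $V$ and is disjoint from its iterates. Hence one of its components lifts to a trapping surface.

A surface of genus $r(K)$ enclosing $K$ projects to a singular surface dual to $u$. By (T2) and the previous paragraph there is a trapping surface of genus $r(K)$. It is incompressible in $V$, since a compression would produce a surface of lower genus enclosing $K$.

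Choose a minimal $\Sigma$ for which $\hat\Sigma\cap T$ has the fewest curves. These are essential, by incompressibility and irreducibility. If two adjacent ones were oppositely oriented, they would cobound an annulus in $T$ that meets $\hat\Sigma$ from the same side at both ends. Surgery along it gives a surface dual to $u$ with the same Euler characteristic, no spheres and fewer intersection curves. One of its components lifts to a minimal trapping surface, a contradiction.
\end{proof}

The next lemma is the argument of \cite{BS}, applied inside $N$ rather than outside it.

\begin{lemma}\label{lem:KH}
Let $\Sigma$ be a trapping surface of positive genus that is incompressible both in $V$ and in $N$. Then $W\cong\Sigma\times[0,1]$, and $K$ is an attractor for a flow.
\end{lemma}

\begin{proof}
Each $\Sigma_j$ with $j\ge1$ is incompressible from both sides, and hence in $N$. By (T1) some layer is a product, so all of them are. Thus $N\setminus K\cong\Sigma\times[0,\infty)$, and the construction in \cite[\S2.1]{BS} provides the flow.
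\end{proof}

\section{Periodic meridians}\label{sec:meridians}

A \emph{meridian} of a trapping surface $\Sigma$ is an essential simple closed curve $m\subseteq\Sigma$ that bounds a disk in $N$. It has \emph{period} $p\ge1$ if $m$ and $f^p(m)$ cobound an embedded annulus in $N\setminus\inte N_p$.

A meridional simple closed curve $m\subseteq\Sigma$ that has such an annulus is automatically a meridian. Indeed, $m$ is nullhomotopic in some $N_{-kp}$, so $f^{kp}(m)$ is nullhomotopic in $N$. The iterates of the annulus show that $m$ is too, and Dehn's lemma applies.

\begin{proposition}\label{prop:periodic}
For every $r\ge1$ there exist $\eta_r>0$ and $p_r\ge1$ with the following property. Suppose that $f$ preserves orientation, $r(K)=r$, and $K$ is $\eta$--slow with $\eta<\eta_r$. Then some minimal trapping surface either is incompressible in $N$ or has a meridian of period at most $p_r$.
\end{proposition}

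The proof rests on three lemmas. The first shows that, in the absence of long annuli, disks branch at a definite rate.

\begin{lemma}\label{lem:branch}
Let $\Sigma$ be a trapping surface that is incompressible in $V$ and has a meridian $m$. Suppose that no meridional loop is homotopic in $V$ both into $\Sigma_0$ and into $\Sigma_L$, where $L\ge1$. If $K$ is $\eta$--slow, then $\eta\ge(\log2)/L$.
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq\Sigma$ be a finite union of curves that meets every essential loop of $\Sigma$. Let $D\subseteq\A$ be any disk bounded by $m$ and transverse to $f^n(\Gamma)$. We show that $|D\cap f^n(\Gamma)|\ge2^{\lfloor n/L\rfloor}$, which suffices by (S1).

We may assume that $D$ is transverse to $\Sigma_1,\dots,\Sigma_n$. Cut $D$ along all the curves of $D\cap\Sigma_n$, and along all the curves of $D\cap\Sigma_j$, $1\le j<n$, that are inessential in $\Sigma_j$. The piece $D^\circ$ that contains $m$ lies in $V$. Call \emph{leaves} those inner boundary curves of $D^\circ$ that are essential in $\Sigma_n$. Each leaf meets $f^n(\Gamma)$, and the other inner boundary curves are nullhomotopic in $V$. Therefore a curve in $D^\circ$ that is essential in $V$ encloses at least one leaf. Likewise, two nested curves that enclose the same leaves are homotopic in $V$.

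Put $E_0=\{m\}$. For $1\le j\le n$, let $E_j$ consist of the outermost among the essential curves of $D^\circ\cap\Sigma_j$. These curves are meridional, and $E_n$ is the set of leaves. Since $\Sigma_j$ separates $m$ from $\Sigma_{j'}$ for $0<j<j'$, each curve of $E_{j'}$ is enclosed by exactly one curve of $E_j$. So every $c\in E_j$, with $j+L\le n$, encloses at least one curve of $E_{j+L}$. If it enclosed only one, the two would enclose the same leaves and be homotopic in $V$. After applying $f^{-j}$ this contradicts the hypothesis. Hence $|E_{j+L}|\ge2|E_j|$, and there are at least $2^{\lfloor n/L\rfloor}$ leaves.
\end{proof}

An \emph{invariant product} for a minimal trapping surface $\Sigma$ consists of a subsurface $Q\subseteq\Sigma$, all of whose components have negative Euler characteristic, and an embedding $Q\times\mathbb{R}\subseteq V$. We require that $Q\times\{0\}=Q$, that $Q\times(0,1)\subseteq\inte W$, and that $f(x,t)=(\psi(x),t+1)$ for some diffeomorphism $\psi$ of $Q$. By changing the product coordinates, $\psi$ can be replaced by any isotopic map.

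\begin{lemma}\label{lem:window}
For every $r\ge2$ there exists $L=L(r)$ with the following property. Suppose that $f$ preserves orientation and $\Sigma$ is a minimal trapping surface of genus $r$. If a meridional loop is homotopic in $V$ both into $\Sigma_0$ and into $\Sigma_L$, then some minimal trapping surface has either a meridian of period at most $3r$ or an invariant product that contains a meridional loop.
\end{lemma}

\begin{proof}
Let $\Xi$ be the characteristic submanifold of $W$. Consider an $I$--bundle in $W$, over a surface of negative Euler characteristic, whose horizontal boundary is a subsurface of a single component of $\partial W$. Replacing the horizontal boundary by the vertical one gives a homologous surface with no spheres and with larger Euler characteristic. One of its components encloses $K$ and has genus less than $r$. So there is no such $I$--bundle.

Consequently the components of $\Xi$ that are $I$--bundles over surfaces of negative Euler characteristic form a product $P\times[0,1]$, with $P\times\{0\}=P\subseteq\Sigma$ and $P\times\{1\}\subseteq\Sigma_1$. Define an embedding $\theta:P\to\Sigma$ by $\theta(x)=f^{-1}(x,1)$. A loop $b\subseteq P$ is then homotopic in $W$ to $f(\theta b)$.

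Let $\mathcal{P}$ be the set of isotopy classes of boundary curves of $\Xi\cap\Sigma$ and of $f^{-1}(\Xi\cap\Sigma_1)$. It has at most $6r$ elements. Call a loop in $\Sigma_j$ \emph{special} if it is homotopic in $\Sigma_j$ to a multiple of $f^j(a)$ for some $a\in\mathcal{P}$. By (T3), an essential singular annulus in $W$ either has two special ends or has ends homotopic in $\partial W$ to $b$ and $f(\theta b)$, for some loop $b\subseteq P$.

Put $P_1=P$. By (C1) there is a subsurface $P_{k+1}\subseteq P$ that carries exactly the loops $b\subseteq P$ for which $\theta b$ is carried by $P_k$. These sets of loops decrease with $k$, and they are constant as soon as two consecutive ones agree. So they are constant for $k\ge\ell$, where $\ell\ge1$ depends only on $r$. Put $\Phi=P_{\ell+1}$. Then $\Phi$ carries every essential loop of $\theta(\Phi)$.

Let $Q$ be the union of the nonannular components of $\Phi$. Then $\theta(Q)$ is isotopic into $Q$. The two have the same Euler characteristic and the same number of boundary curves, so $\theta(Q)$ is isotopic to $Q$. Adjusting the product near $\Sigma_1$, we may assume that $\theta(Q)=Q$. The iterates of $Q\times[0,1]$ then form an invariant product, possibly empty. We take $L=(6r+1)(\ell+2)$.

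\smallskip
{\it Claim.} Either $Q$ contains a meridional loop, or there is a meridional curve $a\subseteq\Sigma$ such that $a^x$ is homotopic in $V$ to $f^p(a)^y$ for some nonzero integers $x,y,p$.

{\it Proof of claim.} Make the given homotopy transverse to the $\Sigma_j$ and remove inessential circles. This yields a sequence of meridional loops $c_0\subseteq\Sigma_0,\dots,c_s\subseteq\Sigma_L$, each lying in some $\Sigma_j$, such that consecutive ones cobound a singular annulus in a layer. Take a shortest such sequence. All its annuli are then essential.

If special loops occur at more than $6r$ different levels $j$, two of them at different levels come from the same $a\in\mathcal{P}$, and we are done. Otherwise there are $\ell+1$ consecutive levels $j,\dots,j+\ell$ in $[0,L]$ that have no special loops. Let $c_i$ be the last loop at level $j$. Each of the next $\ell$ annuli crosses its layer through the product. None of them can return to the previous level, since it would undo the preceding step and the sequence could be shortened. Hence $f^{-j}(c_i)$ is carried by $P_\ell$, and so it is homotopic to a loop $b_0\subseteq\Phi$.

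Choose loops $b_{k+1}\subseteq\Phi$ homotopic to $\theta b_k$. They are all meridional, and $b_k$ is homotopic to $f(b_{k+1})$ in $V$. Either one of them lies in $Q$, or two of them lie in the same annular component of $\Phi$, whose core is the required curve $a$. $_\blacksquare$
\smallskip

Only the second case of the claim remains. In $\pi_1(\hat V)$ it gives a relation $t\alpha^yt^{-1}=\alpha^x$, where $\alpha$ is meridional and $u(t)\ne0$. By (T4), $\gamma:=\alpha^x$ commutes with $t^2$. They generate a copy of $\mathbb{Z}^2$, which by (T3) we may assume lies in $\pi_1(S)$ for a Seifert component $S$ of the characteristic submanifold of $\hat V$. Let $z$ be the class of a regular fibre.

Suppose first that the base orbifold of $S$ is hyperbolic and $u(z)\ne0$. Apply Lemma \ref{lem:minimal} with $T=\partial S$. The surface $\hat\Sigma\cap S$ is incompressible, has no boundary parallel components, and has nonzero intersection number with $z$. So it can be made horizontal \cite[VI.34]{Ja}. It then cuts $S$ into $I$--bundles over surfaces of negative Euler characteristic. By the first paragraph of the proof, these lift to products joining $\Sigma$ to $\Sigma_1$. Thus the preimage of $S$ in $V$ is an invariant product, and it contains the meridional loop $\gamma$.

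In the remaining cases we find an embedded incompressible torus $T\subseteq\hat V$ on which $u\ne0$ and such that the generator of $\pi_1(T)\cap\ker u$ is meridional.
\begin{itemize}
\item If the base is not hyperbolic, then $S\ne\hat V$ because $\pi_1(\hat V)$ contains $\pi_1(\Sigma)$. So $S$ is an $I$--bundle over a torus or a Klein bottle, and we take a component of $\partial S$.
\item If the base is hyperbolic and $u(z)=0$, then $\langle\gamma,t^2\rangle$ contains a nontrivial power of $z$. This must be a power of $\gamma$, so $z$ is meridional. Since $u(t^2)\neq0$, the base contains a two-sided simple closed curve on which $u\ne0$, and we take the torus over it.
\end{itemize}
Choose $\Sigma$ as in Lemma \ref{lem:minimal} for this $T$. A component $A$ of the preimage of $T$ is an open annulus that meets each $\Sigma_j$ in exactly one curve, which is meridional. The curves $f^{-j}(A\cap\Sigma_j)\subseteq\Sigma$ are pairwise disjoint or equal, so two of those with $0\le j\le3r$ are isotopic. The part of $A$ between these two levels provides a meridian of period at most $3r$.
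\end{proof}

\begin{lemma}\label{lem:product}
Let $\Sigma$ be a minimal trapping surface of genus $r\ge2$ with an invariant product that contains a meridional loop. Let $q$ and $c_r$ be as in (C2) and (C3). If $K$ is $\eta$--slow with $6q\eta<c_r\log2$, then $\Sigma$ has a meridian of period $q$.
\end{lemma}

\begin{proof}
Replace $f$ by $f^q$, so that $\psi$ is pure and $K$ is $q\eta$--slow. Replace $Q$ by a component that contains a meridional loop, and let $\mathcal{M}$ be the set of meridional simple closed curves in $Q$, up to isotopy. It is invariant under $\psi$. A meridional loop $a\subseteq Q$ has $a\times\{-j\}$ nullhomotopic in $N_{-j}$ for large $j$. So $\mathcal{M}\neq\emptyset$ by the loop theorem, and every curve of $\mathcal{M}$ becomes a meridian of $\Sigma_{-j}$ for large $j$.

If $\psi$ fixes a curve of $\mathcal{M}$, the product provides the required annulus. We assume that it fixes none and derive a contradiction.

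Let $\mathcal{R}$ be the canonical reduction system of $\psi$. Choose $\mathcal{R}'\subseteq\mathcal{R}$ maximal among the subsets that are disjoint from some curve of $\mathcal{M}$. Let $X$ be a component of $Q$ cut along $\mathcal{R}'$ that contains such a curve. We may assume that $\psi(X)=X$. Let $\mathcal{M}_X$ consist of the curves of $\mathcal{M}$ that lie in $X$. None of them is peripheral in $X$, since peripheral curves are fixed. By maximality, each of them crosses every curve of $\mathcal{R}\setminus\mathcal{R}'$.

If $\mathcal{R}'=\mathcal{R}$, then $\psi$ is pseudo-Anosov on $X$ and we put $Y=X$. Otherwise pick $a\in\mathcal{R}\setminus\mathcal{R}'$. Let $Y$ be a pseudo-Anosov piece adjacent to $a$ or, if there is none, the annulus around $a$. In all cases every curve of $\mathcal{M}_X$ cuts $Y$.

Fix $m\in\mathcal{M}_X$. Replacing it by some $\psi^j(m)$, we may assume that it bounds a properly embedded disk in $N$. Let $\Gamma\subseteq\inte X$ be a finite union of curves that contains $m$ and meets every essential nonperipheral curve of $X$. Let $D\subseteq\A$ be a disk that agrees with the given one near $m$ and meets $f^n(\Gamma)=\psi^n(\Gamma)\times\{n\}$ transversely in $k$ points. We shall prove that
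\begin{equation}\label{eq:log}
d_Y(m,\psi^nm)\le6\log_2k+6.
\end{equation}
By (C3) and (S1) this gives $c_r\log2\le6q\eta$, which is the desired contradiction.

\smallskip
{\it Claim 1.} There is $b\in\mathcal{M}_X$ with $i(b,\psi^nm)\le k$ and $d_Y(m,b)\le3\log_2k+3$. Here $i$ denotes the geometric intersection number.

{\it Proof of claim.} Being compact, $D$ misses $\partial X\times(-\infty,-t_0]$ for some $t_0$. Apply a diffeomorphism supported near $\partial X\times\mathbb{R}$ that slides level $-t_0$ beyond level $n$. This does not affect $m$ or $f^n(\Gamma)$, and afterwards $D$ misses $\partial X\times(-\infty,n]$.

In general position, the component $D^\circ$ of $D\cap(X\times(-\infty,n])$ that contains $m$ is a compact planar surface. Its other boundary curves lie in $X\times\{n\}$, and the height is a Morse function on it with distinct critical values. Every essential level curve lies on $D$ and so belongs to $\mathcal{M}_X$. In particular each essential boundary curve at level $n$ meets $\psi^n(\Gamma)$, so there are at most $k$ of them.

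The level curves of $D^\circ$ form a tree rooted at $m$, and we descend it along essential curves. At a saddle, the current curve and its two successors bound a pair of pants in $X$, so at least one successor is essential. If only one is, it is isotopic to the current curve. If both are, we choose the one that has fewer essential boundary curves below it in the tree. The descent cannot end at a local extremum, so it ends at an essential boundary curve $b\times\{n\}$. The isotopy class has changed at most $\log_2k$ times, each time to that of a disjoint curve. Finally, $i(b,\psi^nm)\le k$ because $m\subseteq\Gamma$. $_\blacksquare$

\smallskip
{\it Claim 2.} If $b,b'\in\mathcal{M}_X$ and $i(b,b')>0$, there is $b''\in\mathcal{M}_X$ disjoint from $b$ with $i(b'',b')<i(b,b')/2$.

{\it Proof of claim.} Put $b$ and $b'$ in minimal position. Regard them as boundaries of disks in some $N_{-j}$ that meet only in arcs. An outermost arc in the disk of $b'$ cuts off an arc $\beta\subseteq b'$. Together with the two arcs into which its endpoints divide $b$, it forms two curves in $X$ that bound disks in $N_{-j}$. They are essential because there are no bigons, and they can be pushed off $b$. Their intersection numbers with $b'$ add up to at most $i(b,b')-2$. $_\blacksquare$
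\smallskip

Repeated use of Claim 2 joins $b$ to $\psi^nm$ by at most $\log_2k+1$ steps between disjoint curves of $\mathcal{M}_X$. Together with Claim 1 this gives \eqref{eq:log}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:periodic}]
Let $\Sigma$ be a minimal trapping surface, and assume that it is compressible in $N$. For $r\ge2$ take
\[
\eta_r=\min\Bigl\{\frac{\log2}{L(r)},\frac{c_r\log2}{6q}\Bigr\},\qquad p_r=\max\{3r,q\}.
\]
By Lemma \ref{lem:branch} the hypothesis of Lemma \ref{lem:window} holds. The conclusion follows from that lemma and Lemma \ref{lem:product}.

For $r=1$ take $\eta_1=\log2$ and $p_1=1$. Now $N$ is a solid torus. Let $d$ be the geometric index of $N_1$ in $N$. It is nonzero because $\Sigma$ is incompressible in $V$. Let $D\subseteq\A$ be a disk that agrees with a meridian disk of $N$ near its boundary. Remove the curves of $D\cap\Sigma$ that are inessential in $\Sigma$ by innermost disk exchanges, which add no intersections with the core of $N_n$. Then an innermost subdisk of $D$ is a meridian disk of $N$, so by (T7) it meets that core at least $d^n$ times. Hence $d=1$ by (S1). Some meridian disk of $N$ therefore meets $N_1$ in a single meridian disk, and its boundary has period $1$.
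\end{proof}

\section{Morse--Smale models}\label{sec:models}

We now treat the two alternatives of Proposition \ref{prop:periodic}.

\begin{lemma}\label{lem:base}
For every $r\ge1$ there exists $\eta'_r>0$ with the following property. Suppose that $f$ preserves orientation and has a minimal trapping surface of genus $r$ that is incompressible in $N$. If $K$ is $\eta$--slow with $\eta<\eta'_r$, then a power of $f$ has a modification whose attractor is Morse--Smale.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:KH} the layers are products. So $N\subseteq\A$ is a homotopy equivalence, and $f|_N$ is isotopic to a diffeomorphism $F$ of $N$. Put $\psi=F|_\Sigma$.

\smallskip
{\it Claim.} A power of $\psi$ is isotopic to a multitwist.

{\it Proof of claim.} If $r=1$, then $\psi$ preserves the infinite cyclic kernel of $H_1(\Sigma)\to H_1(N)$. So $\psi^2$ is a power of a Dehn twist, and any $\eta'_1$ will do.

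For $r\ge2$ take $\eta'_r=(\log\lambda_r)/q$, and suppose that the pure class $\psi^q$ has a pseudo-Anosov piece $Y$. By (T5) there is an essential annulus $A\subseteq N$ whose boundary cuts $Y$, since otherwise a power of $\psi$ would fix every curve in $Y$. For an essential nonperipheral curve $\gamma\subseteq Y$, the numbers $i(\psi^{qn}\gamma,\partial A)$ then grow at least like $\lambda_r^n$.

Now $A$ is incompressible and boundary incompressible, and $\Sigma$ is incompressible. Hence a curve in $\Sigma$ in minimal position with $\partial A$ does not backtrack in the tree dual to the lifts of $A$ to the universal cover of $N$. So every loop homotopic in $N$ to $\psi^{qn}\gamma$ meets each parallel copy of $A$ at least $i(\psi^{qn}\gamma,\partial A)$ times. Its length is therefore at least a constant times $\lambda_r^n$. The loops in (S2) can be moved into $N$ by a fixed power of $f$, so this contradicts $q\eta<\log\lambda_r$. $_\blacksquare$
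\smallskip

Replace $f$ by the corresponding power. By (T6), $\psi$ is isotopic to $\tau|_\Sigma$, where $\tau$ is a product of twists about disjoint annuli in $N$. A neighbourhood of each annulus has coordinates $(\vartheta,x,t)\in\mathbb{S}^1\times[0,1]\times[0,1]$ in which $\tau$ changes only $\vartheta$. On these neighbourhoods put $\mu=t+(x-\frac12)^2$. Extend $\mu$ to a Morse function on $N$ that increases outwards along $\partial N$.

Let $\varphi$ be the time-one map of a descending gradient field for $\mu$ that points inwards along $\partial N$, and put $e=\varphi\circ\tau$. Since $\mu\circ\tau=\mu$, the function $\mu$ strictly decreases under $e$ except at its critical points. Near these $e=\varphi$. So the chain recurrent set of $e$ consists of finitely many hyperbolic fixed points.

Both $N\setminus\inte e(N)$ and $N\setminus\inte f(N)$ are collars, and the maps that $e$ and $f$ induce on $\Sigma$ through them are isotopic. Hence $e\circ f^{-1}:f(N)\to e(N)$ extends to a diffeomorphism $\chi$ supported in $\inte N$. The modification $\chi\circ f$ equals $e$ on $N$.
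\end{proof}

\begin{lemma}\label{lem:cut}
Suppose that $f$ preserves orientation, $K$ is $\eta$--slow, and a minimal trapping surface has a meridian of period $p$. Then $g:=f^{2p}$ has a modification $g'$ with a hyperbolic fixed point $\sigma$ such that $\A\setminus W^s(\sigma)$ is the disjoint union of the basins $\A_i$ of one or two attractors $K_i$ for $g'$. These satisfy $r(K_i)<r(K)$ and are $2p\eta$--slow for $g'$.
\end{lemma}

\begin{proof}
Let $D\subseteq N$ be a disk bounded by the meridian $m$. Since the period has been doubled, there is an annulus $A\subseteq N\setminus\inte g(N)$ that joins $m$ to $g(m)$ as oriented curves. The disks $A\cup g(D)$ and $D$ have the same boundary, and $N$ is irreducible. So some isotopy supported in $\inte N$ carries the first onto the second. Composing $g$ with it gives a map $g'$ with $g'(N)\cap D=g'(D)$, which preserves the orientation and the sides of $D$.

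After a further such isotopy there is a bicollar $H=D\times[-1,1]$ in $N$, with $D$ identified with the unit disk, such that
\[
N\cap g'^{-1}(H)=D\times[-\tfrac12,\tfrac12]\qquad\text{and}\qquad g'(x,s)=(x/2,2s)\ \text{ on this set.}
\]
Thus $\sigma=(0,0)$ is a saddle. Its stable manifold $\Pi=\bigcup_n g'^{-n}(D)$ is a plane, properly embedded in $\A$. The closure of $N\setminus H$ has one or two components, each with connected boundary of genus less than $r(K)$. Each is mapped into its own interior and so contains an attractor $K_i$, with $r(K_i)<r(K)$. Every point of $\A\setminus\Pi$ eventually enters one of these components. The attractor of $g'$ with basin $\A$ is $K'=W^u(\sigma)\cup\bigcup_iK_i$.

We check (S1) for $K_i$. Let $\Delta$ and $\Gamma$ be a disk and a family of curves in $\A_i$, with $\partial\Delta\cap K_i=\emptyset$. A small ambient isotopy supported away from $K_i$ moves $\partial\Delta$ off the curve $W^u(\sigma)$, and hence off $K'$. It does not affect $g'^n(\Gamma)$ for large $n$. Applying a negative power of $g'$, which only shifts $n$, we may assume that $\partial\Delta$ lies outside $N$.

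Condition (S1) for $g$ gives disks $\Delta_n\subseteq\A$ that meet $g^n(\Gamma)$ in $O(e^{2p\eta n})$ points. The maps $\chi_n=g'^n\circ g^{-n}$ of \eqref{eq:chi} are the identity outside $N$. So $\chi_n(\Delta_n)$ equals $\Delta$ near the boundary and meets $g'^n(\Gamma)$ in the same number of points. Remove its circles of intersection with $\Pi$ by exchanges along innermost disks of $\Pi$. These disks miss $g'^n(\Gamma)$, so no intersections are added, and the resulting disk lies in $\A_i$.

For (S2), notice that $\A$ is obtained from the $\A_i$ by gluing in a neighbourhood $\Pi\times[-1,1]$, with $\Pi$ contractible. Hence there is a smooth map $\rho:\A\to\A_i$ whose restriction to $\A_i$ is homotopic to the identity. Given a loop $\gamma\subseteq\A_i$, let $\gamma_n$ be the loops provided by (S2) for $g$. Since $g'$ is isotopic to $g$ on $\A$, the loop $\rho(\gamma_n)$ is homotopic in $\A_i$ to $g'^n(\gamma)$. As $\rho$ is Lipschitz on compact sets, these loops have the required length.
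\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\delta_0=1$ and $\delta_r=\min\{\eta_r,\eta'_r,\delta_{r-1}/(2p_r)\}$. We prove the following by induction on $r$. If $f$ preserves orientation, $r(K)\le r$, and $K$ is $\eta$--slow with $\eta<\delta_r$, then a power of $f$ has a modification whose attractor is Morse--Smale. The theorem follows with $\varepsilon_r=\delta_r/2$, by applying Lemma \ref{lem:slow} to $f^2$.

If $r(K)=0$, a power of $f$ maps a ball $N\subseteq\A$ containing $K$ into its interior. By the disk theorem, it can be modified so as to be a radial contraction on $N$.

Now let $r(K)=r\ge1$ and apply Proposition \ref{prop:periodic}. In its first case we conclude by Lemma \ref{lem:base}. In the second, take $g'$ from Lemma \ref{lem:cut}. The induction hypothesis applies to each $K_i$. So a common power of $g'$ can be modified on a compact subset of each $\A_i$, making $\A_i$ the basin of a Morse--Smale attractor. The resulting map is a modification of a power of $f$. Its chain recurrent set in $\A$ consists of $\sigma$ and of finitely many hyperbolic periodic points in the $\A_i$. A last small perturbation gives transversality.
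\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charact}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. In (3), the attractor is connected and nonseparating because its complement is connected and has one end. It also has the same invariant $r$ as $K$. So (3)$\Rightarrow$(1) follows from Theorem \ref{thm:main} and the homeomorphism of complements in Subsection \ref{subsec:entropy}.
\end{proof}

The proof also tells us when an attractor with small entropy can fail to be an attractor for a flow. A \emph{meridional annulus} of a compactum $K$ is a proper embedding of $\mathbb{S}^1\times[0,\infty)$ in $\mathbb{S}^3\setminus K$ with the following property. For every sufficiently small neighbourhood $U$ of $K$, the circles $\mathbb{S}^1\times\{t\}$ with $t$ large are nullhomotopic in $U$ but not in $U\setminus K$. This notion involves no dynamics.

\begin{corollary}
Let $K$ be a connected nonseparating attractor for a smooth diffeomorphism $f$, and suppose that $K$ has no meridional annulus. Then either $K$ is an attractor for a flow or $h(f|_K)\ge\varepsilon_{r(K)}$.
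\end{corollary}

\begin{proof}
Cellular sets are attractors for flows \cite{Gy}, so let $r(K)\ge1$ and suppose that $h(f|_K)<\varepsilon_{r(K)}$. Apply Proposition \ref{prop:periodic} to $f^2$. The forward iterates of the annulus of a periodic meridian would form a meridional annulus. So the trapping surface is incompressible in $N$, and Lemma \ref{lem:KH} applies.
\end{proof}

When the layer contains no essential spanning annuli, the bound $\log 2$ of \cite{MS} holds in every genus.

\begin{corollary}
Let $\Sigma$ be a trapping surface of positive genus that is incompressible in $V$. If no essential loop of $\Sigma$ is homotopic in $W$ into $f(\Sigma)$, then $h(f|_K)\ge\log2$.
\end{corollary}

\begin{proof}
The layer $W$ is not a product, so $\Sigma$ has a meridian by Lemma \ref{lem:KH}. A homotopy in $V$ between essential loops of $\Sigma_0$ and $\Sigma_1$ would contain one that runs across $W$. Hence Lemma \ref{lem:branch} applies with $L=1$, and we conclude by Lemma \ref{lem:slow}.
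\end{proof}

\begin{remark}
We have not tried to optimize $\varepsilon_r$, but it must tend to zero. Take a wedge of $r$ circles, and map each circle onto the next and the last one twice around the first. Thickening this map as in the construction of the solenoid gives a smooth attractor with $r(K)\le r$ and entropy $(\log2)/r$. Its first \v Cech cohomology group is not finitely generated. By Alexander duality and \cite[Corollary 5.5]{ABS}, its complement is not that of a Morse--Smale attractor.
\end{remark}

\begin{remark}
The $\mathcal{C}^\infty$ hypothesis is needed for \eqref{eq:yomdin}. We do not know whether Theorem \ref{thm:charact} holds with homeomorphisms in place of smooth diffeomorphisms in (2) and (3). For toroidal sets, the role of smoothness is left open in \cite{MS}. Also, the modification in Lemma \ref{lem:base} need not be an isotopy, so we do not claim that the Morse--Smale model is a continuation of $K$.
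\end{remark}

\end{document}
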